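\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Good Rough Path Sequences below $H=1/4$]{Good Rough Path Sequences and
Anticipating Fractional Calculus below the Threshold $H=1/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study anticipative differential equations driven by a fractional Brownian
motion with arbitrary Hurst parameter $H<1/2$, lifted to a geometric rough path
in an arbitrary way. We show that the rough path solution is a Stratonovich
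solution, and the limit of its Wong-Zakai approximations, along subdivisions
obtained from the dyadic ones by adding some of the midpoints. The subdivisions
depend on the lifted trajectory but not on the equation, and the interpolations
converge at the optimal rate. We also show that every lift has a good rough path
sequence. Coutin, Friz and Victoir obtained such results for the canonical lift
when $H>1/4$. For $H\leq 1/4$ no deterministic subdivisions can be used.
\end{abstract}

\maketitle

\section{Introduction}

Let $W=(W^1,\dots,W^d)$ be a fractional Brownian motion on $[0,1]$ with Hurst
parameter $H<1/2$, and consider the equation
\begin{equation}\label{SDE}
dy_t=V_0(y_t)\,dt+\sum_{i=1}^dV_i(y_t)\circ dW^i_t .
\end{equation}
The initial point $y_0$ and the vector fields may depend on the whole trajectory
of $W$. Given a subdivision $D=(t_i)$ of $[0,1]$ with mesh $|D|$, let $W^D$ be
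the path which agrees with $W$ on $D$ and is affine in between. For a continuous
process $Z$,
\[
\int_0^1Z_u\,dW^D_u=\sum_i\Big(\frac1{t_{i+1}-t_i}\int_{t_i}^{t_{i+1}}Z_u\,du\Big)
(W_{t_{i+1}}-W_{t_i}),
\]
and the Stratonovich integral of \cite{Nu} is the limit of these sums as
$|D|\to0$. Accordingly, we call $y$ a \emph{Stratonovich solution along}
$(D_n)$ if $|D_n|\to0$ and, for all $t$,
\begin{equation}\label{strat}
y_t=y_0+\int_0^tV_0(y_u)\,du+\lim_{n\to\infty}\sum_{i=1}^d\int_0^tV_i(y_u)\,d(W^i)^{D_n}_u .
\end{equation}

For Brownian noise, anticipating initial points and drifts were treated by Ocone
and Pardoux \cite{OP}. Rough path theory solves (\ref{SDE}) trajectory by
trajectory once a lift of $W$ is chosen, so that anticipation plays no role. But
it uses compensated sums, and (\ref{strat}) has to be proved separately. Coutin,
Friz and Victoir \cite{CFV} introduced \emph{good rough path sequences} for this
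purpose. Their main theorem says that, for $H>1/4$, interpolations along
deterministic subdivisions are good for the canonical lift of Coutin and Qian
\cite{CQ}, and that (\ref{strat}) follows. Since then the Gaussian theory has
been extended to general covariances \cite[Chapter 15]{FV}, the Wong-Zakai rate
$2H-1/2$ has been established \cite{FR}, and rough integrals have been identified
with other uncompensated limits \cite{LST,OR,DKP}. For fractional Brownian motion
all these results require $H>1/4$.

When $H\leq1/4$ the areas of the dyadic interpolations diverge \cite{CQ}. Lifts
still exist \cite{LV,Un,NT,Xu}, although none is both local and square integrable
if $d\geq2$ \cite{CF}. Like any geometric rough path, a lift is a limit of lifted
polygons, and Xu \cite{Xu} realises his lifts by adapted ones. Such convergence
does not make the polygons interpolations of $W$, and it does not give a good
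sequence. Bellingeri, Gassiat and Nouaille \cite{BGN} proved that every geometric
rough path can be translated by smooth paths arbitrarily close to the trivial
one. This is one consequence of goodness, and it holds even for rough paths which
have no good sequence.

In this paper we remove the restriction $H>1/4$, and also the restriction to the
canonical lift. Fix a typical trajectory and any lift of it. For each dyadic
interval of length $2^{-n}$, decide whether or not to add its midpoint to the
subdivision. We show that these decisions can be made so that the lifted
interpolations converge to the prescribed lift (Theorem \ref{main}), the rough
path solution satisfies (\ref{strat}) (Theorem \ref{thstrat}), and the Wong-Zakai
approximations converge to it (Theorem \ref{WZ}). One sequence of subdivisions
serves all initial points and vector fields. For smooth vector fields the uniform
error is $O(2^{-n(H-\eps)})$. The exponent $H$ is that of $W-W^D$ itself, and it
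exceeds $2H-1/2$. We also prove that every lift has a good rough path sequence
(Theorem \ref{good}).

Two limitations should be stated. First, the subdivisions depend on the lifted
trajectory. For $H\leq1/4$ this cannot be avoided (Proposition \ref{sharp}), and
for $H>1/4$ the statement of \cite{CFV} about all deterministic subdivisions is
not a special case of ours. Second, we prove that the interpolations of
Theorem \ref{main} are themselves good only when $H>1/3$. In general our good
sequence interpolates a small perturbation of $W$.

The model for Theorem \ref{main} is the fact that the quadratic variation of a
Brownian path can be prescribed by choosing the subdivisions
\cite{Fr,DOS}. Here all iterated integrals have to be prescribed at once, in
H\"older topology. Adding a midpoint changes the second level by about
$2^{-2nH}$. As there are $2^n$ midpoints and $H<1/2$, this gives a very strong
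control on that level. The higher levels are reached by letting the control
oscillate in phase with $W$ on longer and longer time scales. Producing brackets
by oscillation is a classical device, see \cite{FO} for Wong-Zakai
approximations. In our case one of the two oscillating paths is the noise itself.

Section 2 collects what we need about rough paths. In Section 3 we construct the
subdivisions and the good sequences. Section 4 contains the applications to
(\ref{SDE}) and the optimality statements. The Gaussian estimates are proved in
the appendix.

\section{Rough Paths}

Throughout, $H\in(0,1/2)$ and $N=\lfloor1/H\rfloor$. Paths are continuous and
defined on $[0,1]$. Driving paths start at the neutral element.

\subsection{Algebraic preliminaries}

For a Euclidean space $F$, let $T^m(F)=\bigoplus_{k=0}^mF^{\otimes k}$, and let
$G^m(F)\subset T^m(F)$ be the free nilpotent group of step $m$, with Lie algebra
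$\bigoplus_{k=1}^m\fg_k(F)$. We write products by juxtaposition, denote by $g^k$
the component of degree $k$, and put $\|g\|=\max_{1\leq k\leq m}|g^k|^{1/k}$. A
$G^m(F)$-valued path $\bz$ is $\alpha$-H\"older if its increments
$\bz_{s,t}=\bz_s^{-1}\bz_t$ satisfy $\|\bz_{s,t}\|\leq C|t-s|^\alpha$. For
$I=[s,t]$ we also write $\bz_I$. The path of iterated integrals of a Lipschitz
path $h$ is $S(h)$. For a tensor-valued family $J=(J_{s,t})$ we set
\[
|J|_p=\max_{1\leq k\leq\lfloor p\rfloor}\ \sup_{s<t}\frac{|J^k_{s,t}|}{|t-s|^{k/p}} .
\]
Applied to differences of increments, $|\cdot|_p$ defines the $1/p$-H\"older
rough path topology, which is the $d_{\omega,p}$-topology of \cite{CFV} for
$\omega(s,t)=t-s$; see \cite[Chapter 8]{FV}.

\subsection{Lifts}

\begin{definition}
A lift of a trajectory $W$ is a $G^N(\R^d)$-valued path $\bx$ with $\bx^1=W$
which is $\alpha$-H\"older for every $\alpha<H$.
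\end{definition}

Examples are the canonical lift when $H>1/4$, and the lifts of \cite{NT,Xu}. We
use two extension theorems. An $\alpha$-H\"older path in $G^{k-1}(F)$ has an
$\alpha$-H\"older extension to $G^k(F)$ if $k\alpha<1$ (Lyons and Victoir
\cite{LV}), and a unique one if $k\alpha>1$ (Lyons, see \cite[Theorem 9.5]{FV}).
By the second theorem a lift has components of all degrees, and we regard it as
$G^m(\R^d)$-valued for any $m$.

\begin{lemma}\label{joint}
Let $\bx$ be a lift of $W$, let $1/(N+1)<\alpha<H$, and let $\widetilde W$ be an
$\alpha$-H\"older path in $\R^d$. For each $m$ there is an $\alpha$-H\"older path
in $G^m(\R^d\oplus\R^d)$ above $\widetilde W\oplus W$ whose second marginal is
$\bx$.
\end{lemma}

\begin{proof}
Suppose the path is constructed up to degree $k-1<N$, and extend it to degree $k$
by \cite{LV}. The second marginal of the extension differs from $\bx$ only in
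degree $k$, by the increments of a $k\alpha$-H\"older path in $\fg_k(\R^d)$.
This path is central and can be subtracted. Beyond degree $N$ use Lyons' theorem,
whose uniqueness part identifies the marginal.
\end{proof}

\subsection{Rough integrals and the It\^o map}\label{ito}

Let $p>1/H$, $m=\lfloor p\rfloor$, and let $\bx$ be a lift. Following Gubinelli
\cite{Gu}, a \emph{controlled integrand} is a bounded family of linear maps
$Y_t:\bigoplus_{k=1}^m(\R^d)^{\otimes k}\to\R^e$ such that
\begin{equation}\label{controlled}
|Y_t(a)-Y_s(\bx_{s,t}a)|\leq C|a|\,|t-s|^{(m+1-k)/p},\qquad a\in(\R^d)^{\otimes k}.
\end{equation}
Let $\|Y\|$ be the sum of $\sup_t|Y_t|$ and the best constant $C$. If $Z_t$ is
the restriction of $Y_t$ to $\R^d$, the rough integral $\int Z\,d\bx$ is the
limit of the Riemann sums of $Y_s(\bx_{s,t}-1)$. It exists by the sewing lemma
\cite[Lemma 4.2]{FH}: if $|A_{s,t}-A_{s,u}-A_{u,t}|\leq K|t-s|^\theta$ for
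$s<u<t$, with $\theta>1$, then the Riemann sums of $A$ over $[s,t]$ converge to a
limit within $C_\theta K|t-s|^\theta$ of $A_{s,t}$.

Let $V_0$ be a $Lip(1+\eps')$ and $V_1,\dots,V_d$ be $Lip(p+\eps')$ vector fields
on $\R^e$, for some $\eps'>0$. We recall the following facts
\cite[Chapters 10 and 12]{FV}. The equation
\begin{equation}\label{RDE}
dy=V_0(y)\,dt+V(y)\,d\bx
\end{equation}
has a unique solution starting from $y_0$. In $1/p$-H\"older norm it is a locally
Lipschitz function of the driving rough path for $|\cdot|_p$, and it is the
classical solution when the driver is $S(h)$. Setting
$Y_t(e_{i_1}\otimes\dots\otimes e_{i_k})=(V_{i_1}\cdots V_{i_{k-1}}V_{i_k})(y_t)$,
where $V_{i_1},\dots,V_{i_{k-1}}$ act as derivations, one has
\[
y_{s,t}=V_0(y_s)(t-s)+Y_s(\bx_{s,t}-1)+O(|t-s|^\theta)\quad\text{for some }\theta>1 .
\]
By Taylor's formula and the shuffle identities, $Y$ is a controlled integrand;
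the drift enters the remainder in (\ref{controlled}) because $m/p\leq1$. Hence
\begin{equation}\label{inteq}
y_t=y_0+\int_0^tV_0(y_u)\,du+\int_0^tV(y_u)\,d\bx_u .
\end{equation}

\section{Good Rough Path Sequences}

\subsection{Definitions}

For a Lipschitz path $h$, the joint lift of $h$ and $\bx$ is the
$G^m(\R^d\oplus\R^d)$-valued path
\begin{equation}\label{Sprime}
S'(h,\bx)_{s,t}=\sum_{r=0}^m\int_{s<u_1<\dots<u_r<t}
\bx_{s,u_1}\dot h_{u_1}\bx_{u_1,u_2}\cdots\dot h_{u_r}\bx_{u_r,t}\,du ,
\end{equation}
where $h$ is placed in the first summand and $\bx$ in the second. Let $S''(\bx)$
be the image of $\bx$ under $a\mapsto a\oplus a$.

\begin{definition}[\cite{CFV}]
A sequence $(h_n)$ is a good $p$-rough path sequence associated to $\bx$ if
$|S'(h_n,\bx)-S''(\bx)|_p\to0$.
\end{definition}

The part of this condition which is linear in $h$ is measured by
\[
J(h)_{s,t}=\int_s^t\bx_{s,u}\,dh_u-(\bx_{s,t}-1),
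\]
and Chen's relation gives
\begin{equation}\label{chenJ}
J(h)_{s,t}=J(h)_{s,u}+\bx_{s,u}J(h)_{u,t}.
\end{equation}
Let $\D_n=\{k2^{-n}:0\leq k\leq2^n\}$, and call its intervals \emph{cells}. A
subdivision $D$ is \emph{admissible} (at stage $n$) if
$\D_n\subset D\subset\D_{n+1}$.

\subsection{Piecewise-linear approximation of an arbitrary lift}

\begin{theorem}\label{main}
Let $H\in(0,1/2)$. Almost surely, for every lift $\bx$ of $W$ there are
subdivisions $\D_n\subset D_n\subset\D_{n+1}$ such that, for all $p>1/H$ and
$\eps>0$,
\[
|S(W^{D_n})-\bx|_p+|J(W^{D_n})|_p=O\big(2^{-n(H-1/p-\eps)}\big).
\]
They can be chosen as measurable functions of $\bx$.
\end{theorem}

If $1/H<p<3$, the convergence of these two terms is exactly the criterion of
\cite[Proposition 2]{CFV}, so that $(W^{D_n})$ is a good sequence. For general
$H$ we have the following result.

\begin{theorem}\label{good}
Let $H\in(0,1/2)$. Almost surely, for every lift $\bx$ of $W$ and every $p>1/H$,
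there is a good $p$-rough path sequence of piecewise linear paths associated to
$\bx$.
\end{theorem}

The two theorems have a common proof. We describe the approximation error as a
path in a nilpotent group, and then keep it small by induction on the degree.

\subsection{The error process}\label{error}

Fix $m\geq2$, and let $\widetilde W$ be an independent copy of $W$. Put
$\overline W=W+\lambda\widetilde W$ with $\lambda\geq0$, and $h=\overline W^D$
with $D$ admissible. We consider two settings. In each of them $\bz$ is an
$\alpha$-H\"older $G^m(F)$-valued path above a path $z$, and $G^m(F)$ acts by
automorphisms, written $g\cdot R$, on a group $\Gamma$.

\smallskip
\emph{Setting I.} Here $\lambda=0$, $F=\R^d$, $z=W$ and $\bz=\bx$. The group is
$\Gamma=\big(\bigoplus_{k=1}^mF^{\otimes k}\big)\times G^m(F)$, the first factor
being additive, and $g\cdot(a,b)=(ga,gbg^{-1})$. We set
\[
E_{s,t}=\big(J(h)_{s,t},\ S(h)_{s,t}\bx_{s,t}^{-1}\big).
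\]

\emph{Setting II.} Here $\lambda>0$, $F=\R^d\oplus\R^d$, $z=\overline W\oplus W$,
and $\bx$ is the second marginal of $\bz$. The group $\Gamma$ is the kernel of the
second marginal map $G^m(F)\to G^m(\R^d)$, and the action is conjugation. We set
\[
E_{s,t}=S'(h,\bx)_{s,t}\,\bz_{s,t}^{-1}.
\]

In both settings the Lie algebra of $\Gamma$ is graded,
$\fe=\fe_1\oplus\dots\oplus\fe_m$. For $R=\exp(r)$ we put
$\|R\|=\max_k|r^k|^{1/k}$. The product and the action are polynomial and commute
with dilations, so
\begin{equation}\label{norms}
\|RR'\|\leq C(\|R\|+\|R'\|),\qquad\|g\cdot R\|\leq C(\|g\|+\|R\|).
\end{equation}
For $b\in\fe_k$ we have
\begin{equation}\label{action}
g\cdot\exp(b)=\exp\big(b+g^1\diamond b+\text{terms of degree}\geq k+2\big),
\end{equation}
where $v\diamond(a,b)=(v\otimes a,[v,b])$ in Setting I and $v\diamond b=[v,b]$ in
Setting II. Moreover
\begin{equation}\label{span}
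F\diamond\fe_k\ \text{ spans }\ \fe_{k+1},\qquad k<m.
\end{equation}
This is clear in Setting I. In Setting II it holds because $\fe$ is the ideal
generated by the first summand of $F$.

By Chen's relation, $E_{s,t}=E_{s,u}(\bz_{s,u}\cdot E_{u,t})$. The \emph{error
process} $R_t=\bz_{0,t}^{-1}\cdot E_{0,t}$ therefore satisfies
\begin{equation}\label{evol}
R_0=1,\qquad R_t=\bz_{s,t}^{-1}\cdot(R_sE_{s,t}).
\end{equation}
Write $\delta=2^{-n}$. The intervals of $D$ have length $\delta$ or $\delta/2$,
so $|\dot h|\leq C\delta^{\alpha-1}$. With (\ref{Sprime}) this gives, uniformly in
$D$,
\begin{equation}\label{crude}
\|E_{s,t}\|\leq C\big(|t-s|^\alpha+|t-s|\,\delta^{\alpha-1}\big).
\end{equation}

Now let $I=[s,t]$ with $s,t\in\D_n$. Then $E_I$ depends on $D$ only through
$D\cap I$, and its component of degree $1$ vanishes. In both settings $\fe_2$ is
identified with $(\R^d)^{\otimes2}\oplus\fg_2(\R^d)$; in Setting II we take the
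blocks $(2,1)$ and $(1,1)$ of an antisymmetric tensor. Then
\begin{equation}\label{level2}
(\log E_I)^2=A_I(D)-B_I,\qquad
A_I(D)=\Big(\int_IW_{s,u}\otimes dh_u,\ \frac12\int_I[h_{s,u},dh_u]\Big),
\end{equation}
where $B_I$ does not depend on $D$ and $|B_I|\leq C|I|^{2\alpha}$.

For a cell $Q$ with halves $Q'$ and $Q''$, let $\mu_Q$ be the mean of $W$ over
$Q'$ minus its mean over $Q''$. In terms of increments of $\overline W$, put
$\zeta_Q=\overline W_{Q'}-\overline W_{Q''}$ and $\xi_Q=\overline W_Q$. A direct
computation shows that adding the midpoint of $Q\subset I$ to $D$ changes $A_I(D)$
by
\[
\Delta_Q=\Big(\tfrac12\,\mu_Q\otimes\zeta_Q,\ \tfrac14\,[\zeta_Q,\xi_Q]\Big),
\]
whichever other midpoints are present. If $\theta_Q\in\{0,1\}$ records whether the
midpoint of $Q$ belongs to $D$, we obtain
\begin{equation}\label{affine}
A_I(D)=\tfrac12\big(A_I(\D_n)+A_I(\D_{n+1})\big)+\sum_{Q\subset I}\big(\theta_Q-\tfrac12\big)\Delta_Q .
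\end{equation}

Besides H\"older continuity, we use only the two properties of the trajectories
given in the next lemmas, which are proved in the appendix. Put
$\kappa=3/4+H/2$, so that $1/2+H<\kappa<1$.

\begin{lemma}\label{gram}
For each $\lambda\geq0$ there is $c_0>0$ such that the following holds almost
surely. For every $\eta\in(0,1)$, all large $n$, all $M=2^l$ with
$\eta n\leq l\leq n$, and all dyadic intervals $I$ of length $M\delta$,
\begin{gather}
\sum_{Q\subset I}\langle q,\Delta_Q\rangle^2\geq c_0M\delta^{4H}|q|^2\quad\text{for all }q\in\fe_2,\label{gram1}\\
|A_I(\D_n)|+|A_I(\D_{n+1})|\leq\delta^{2H}M^\kappa.\label{gram2}
\end{gather}
\end{lemma}

\begin{lemma}\label{rough}
In either setting the following hold almost surely, for all $\eps,\eta>0$.

(a) There is $c>0$ such that $\sup_{u\in I}|\langle v,z_u\rangle-f(u)|\geq
c|I|^{H+\eps}$ for every interval $I$, unit vector $v$ and affine function $f$.

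(b) Let $\sigma$ be small enough, $[s,s+\sigma]\subset[0,1]$, $L\geq\sigma^{-\eta}$
an integer and $s_j=s+j\sigma/L$. Then there are
$\gamma_0,\dots,\gamma_{L-1}\in F$ with
\[
\sum_j\gamma_j=0,\qquad\sum_j\langle\gamma_j,v\rangle z_{s,s_j}=v\ \ (v\in F),
\qquad|\gamma_j|\leq L^{-1}\sigma^{-H-\eps}.
\]
\end{lemma}

\subsection{Choice of the midpoints}

From now on we fix trajectories which are H\"older of every order less than $H$
and satisfy the conclusions of Lemmas \ref{gram} and \ref{rough}. The rest of the
section is deterministic.

\begin{proposition}\label{steer}
For $m\geq2$ and $\eps\in(0,H)$ there is $\alpha=\alpha(H,m,\eps)\in(H-\eps,H)$
with the following property, in either setting. If $\bz$ is $\alpha$-H\"older,
then for all large $n$ there is an admissible $D$ such that
\[
\sup_{0\leq t\leq1}\|R_t\|\leq\delta^{H-\eps}.
\]
\end{proposition}

We prove this with two lemmas. Choose integers $1=a_2<a_3<\dots<a_m$ with
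\begin{equation}\label{ak}
Ha_{k+1}>2ka_k ,
\end{equation}
and put $\eta=\eps/(2a_m)$ and $M=2^{\lceil\eta n\rceil}$. For $2\leq k\leq m$
define
\[
\sigma_k=\delta M^{a_k},\qquad\ell_k=\delta^HM^{a_k},\qquad\beta_k=\delta^{kH}M^{c_k},
\]
where $c_2=1/2$ and $c_k=(1+H/2)a_k$ for $k\geq3$. A \emph{$k$-block} is a dyadic
interval of length $\sigma_k$. Note that $\sigma_m\to0$ as $n\to\infty$.

We write $X\preceq X'$ if $X\leq C\delta^{-\tau}X'$, where
$\tau=\tau(\alpha,H,m)$ tends to $0$ as $\alpha\uparrow H$. The constant $C$ may
not depend on $n$, on the block, on the subdivision or on the element $R$ below.
We write $X\ll X'$ if $X\preceq M^{-c}X'$ for some $c=c(H,m)>0$. Only finitely
many such relations occur, and $M\geq\delta^{-\eta}$. We therefore fix $\alpha$ so
close to $H$ that each relation $X\ll X'$ implies $X=o(X')$ as $n\to\infty$. By
(\ref{crude}), and since $c_j\leq ja_j$,
\begin{equation}\label{crudek}
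\|\bz_{s,t}\|+\|E_{s,t}\|\preceq\ell_k\ \text{ if }|t-s|\leq\sigma_k,
\qquad\beta_j^{1/j}\leq\ell_k\ \text{ if }j\leq k .
\end{equation}

Let $\mathcal B_k(K)$ be the set of $\exp(r)\in\Gamma$ with $r^1=0$ and
$|r^j|\leq K\beta_j$ for $2\leq j\leq k$. No condition is imposed in higher
degrees. Consider the following statement.

\smallskip
\noindent$(P_k)$ \emph{For each $K\geq1$ and all large $n$, for every $k$-block $I$
and every $R\in\mathcal B_k(K)$, the midpoints in $I$ can be chosen so that
$\bz_I^{-1}\cdot(RE_I)\in\mathcal B_k(1)$.}

\begin{lemma}\label{P2}
$(P_2)$ holds.
\end{lemma}

\begin{proof}
Let $R=\exp(r)$. By (\ref{level2}) and (\ref{affine}), the logarithm of
$\bz_I^{-1}\cdot(RE_I)$ has no component of degree $1$, and its component of
degree $2$ is
\[
\sum_{Q\subset I}\big(\theta_Q-\tfrac12\big)\Delta_Q-b,\qquad
b=B_I-r^2-\tfrac12\big(A_I(\D_n)+A_I(\D_{n+1})\big).
\]
Since $2H$ and $1/2$ are less than $\kappa$, (\ref{gram2}) gives
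$|b|\preceq\delta^{2H}M^\kappa$. Also $|\Delta_Q|\preceq\delta^{2H}$. Let
$\mathcal G=\sum_Q\Delta_Q\Delta_Q^{T}$ and
$\theta^*_Q=\frac12+\langle\Delta_Q,\mathcal G^{-1}b\rangle$. Then
$\sum_Q(\theta^*_Q-\frac12)\Delta_Q=b$, and (\ref{gram1}) gives
$|\theta_Q^*-\frac12|\preceq M^{\kappa-1}\ll1$. Thus for large $n$ the polytope
\[
\Big\{\theta\in[0,1]^M:\ \sum_Q\big(\theta_Q-\tfrac12\big)\Delta_Q=b\Big\}
\]
is not empty. We round as in the Shapley-Folkman lemma and in \cite{BF}. A vertex
of the polytope has at most $\dim\fe_2$ coordinates outside $\{0,1\}$. Replacing
them by $0$ changes the sum by at most
$\dim\fe_2\cdot\max_Q|\Delta_Q|\preceq\delta^{2H}\ll\beta_2$.
\end{proof}

\begin{lemma}\label{Pk}
For $2\leq k<m$, $(P_k)$ implies $(P_{k+1})$.
\end{lemma}

\begin{proof}
We compute modulo degrees larger than $k+1$. All the elements of $\Gamma$ below
have no component of degree $1$. Among such elements,
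$\exp(\fe_k\oplus\fe_{k+1})$ is central, because $k\geq2$. By (\ref{action}),
$G^m(F)$ acts trivially on $\exp(\fe_{k+1})$.

Divide the $(k+1)$-block $I$, with left endpoint $s$, into
$L=M^{a_{k+1}-a_k}$ consecutive $k$-blocks $I_j=[s_j,s_{j+1}]$, $0\leq j<L$. Write
$R=\exp(r)\in\mathcal B_{k+1}(K)$ as $\exp(r^{k+1})X_0$, where
$X_0=\exp(r^2+\dots+r^k)$.

\emph{The inputs.} Let $(v_i)$ be an orthonormal basis of $F$. By (\ref{span}),
$r^{k+1}=\sum_iv_i\diamond\rho_i$ with $\rho_i\in\fe_k$ and
$|\rho_i|\leq C\beta_{k+1}$. As $L\geq\delta^{-\eta}\geq\sigma_{k+1}^{-\eta}$,
Lemma \ref{rough}(b) provides weights $\gamma_j$ for $I$ with
$|\gamma_j|\preceq L^{-1}\sigma_{k+1}^{-H}$. Put
$b_j=-\sum_i\langle\gamma_j,v_i\rangle\rho_i\in\fe_k$. Then
\begin{equation}\label{inputs}
\sum_jb_j=0,\qquad\sum_jz_{s,s_j}\diamond b_j=-r^{k+1},
\end{equation}
and by (\ref{ak}),
\[
|b_j|\preceq\beta_{k+1}L^{-1}\sigma_{k+1}^{-H}=\delta^{kH}M^{a_k-Ha_{k+1}/2}\ll\beta_k .
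\]

\emph{The recursion.} Suppose that $X_j\in\mathcal B_k(K)$ has been defined and
that $\log X_j$ has no component of degree larger than $k$. For large $n$ we have
$\exp(-b_j)X_j\in\mathcal B_k(K+1)$. By $(P_k)$ we can choose the midpoints in
$I_j$ so that
\begin{equation}\label{step}
\bz_{I_j}^{-1}\cdot\big(\exp(-b_j)X_jE_{I_j}\big)=\exp(u_j)X_{j+1},
\end{equation}
where $u_j\in\fe_{k+1}$, $X_{j+1}\in\mathcal B_k(1)$, and $\log X_{j+1}$ has no
component of degree larger than $k$. By (\ref{norms}) and (\ref{crudek}), the left
side has norm $\preceq\ell_k$. Hence $|u_j|\preceq\ell_k^{k+1}$, uniformly in $j$.

\emph{The sum.} Equation (\ref{step}) can be written
$X_jE_{I_j}=\exp(b_j+u_j)(\bz_{I_j}\cdot X_{j+1})$. Acting with $\bz_{s,s_j}$ and
using (\ref{action}), we get
\[
(\bz_{s,s_j}\cdot X_j)(\bz_{s,s_j}\cdot E_{I_j})
=\exp\big(b_j+z_{s,s_j}\diamond b_j+u_j\big)\,(\bz_{s,s_{j+1}}\cdot X_{j+1}).
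\]
Now $E_I$ is the ordered product of the $\bz_{s,s_j}\cdot E_{I_j}$, and the
exponentials are central. These identities therefore telescope, and with
(\ref{inputs}) they give
\[
X_0E_I=\exp\Big(-r^{k+1}+\sum_ju_j\Big)(\bz_I\cdot X_L),\quad\text{that is,}\quad
\bz_I^{-1}\cdot(RE_I)=\exp\Big(\sum_ju_j\Big)X_L .
\]
Finally $X_L\in\mathcal B_k(1)$, and by (\ref{ak}),
\[
\Big|\sum_ju_j\Big|\preceq L\,\ell_k^{k+1}=\delta^{(k+1)H}M^{a_{k+1}+ka_k}\ll\beta_{k+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{steer}]
Starting from $R_0=1$, apply $(P_m)$ with $K=1$ to the successive $m$-blocks. By
(\ref{evol}), this produces an admissible $D$ such that $R_s\in\mathcal B_m(1)$,
and hence $\|R_s\|\leq\ell_m$, at every endpoint $s$ of an $m$-block. For $t$
inside the block starting at $s$, (\ref{evol}), (\ref{norms}) and (\ref{crudek})
give $\|R_t\|\preceq\ell_m\leq C\delta^{H-\eps/2}\ll\delta^{H-\eps}$.
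\end{proof}

It remains to pass from the error process to H\"older estimates.

\begin{lemma}\label{holder}
Let $m=\lfloor p\rfloor$ and $1/p<\rho\leq\alpha$, and suppose that
$\sup_t\|R_t\|\leq\delta^\rho$. Then $|S(h)-\bx|_p+|J(h)|_p$ in Setting I, and
$|S'(h,\bx)-\bz|_p$ in Setting II, are at most $C\delta^{\rho-1/p}$.
\end{lemma}

\begin{proof}
By (\ref{evol}), $E_{s,t}=R_s^{-1}(\bz_{s,t}\cdot R_t)$. In Setting I, with
$R_t=(\Lambda_t,\Pi_t)$, this says
\[
J(h)_{s,t}=\bx_{s,t}\Lambda_t-\Lambda_s,\qquad S(h)_{s,t}=\Pi_s^{-1}\bx_{s,t}\Pi_t .
\]
In Setting II it says $S'(h,\bx)_{s,t}=R_s^{-1}\bz_{s,t}R_t$. If $t-s\geq\delta$,
the component of degree $k$ of each of the three differences is therefore at most
\[
C\delta^\rho|t-s|^{(k-1)\rho}\leq C\delta^{\rho-1/p}|t-s|^{k/p}.
\]
If $t-s<\delta$, then $|t-s|\sup|\dot h|\leq C|t-s|^\rho$. Each term of degree $k$
is then separately bounded by
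$C|t-s|^{k\rho}\leq C\delta^{\rho-1/p}|t-s|^{k/p}$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
We work in Setting I, and write $R^{(m)}$ for the error process at depth $m$.
These processes are truncations of one another. Let $m_n$ be the largest $m\leq n$
for which some admissible $D$ satisfies
$\sup_t\|R^{(m)}_t\|\leq2^{-n(H-1/m)}$. Let $D_n$ be the first such $D$ in a fixed
enumeration, and take $D_n=\D_n$ if there is none. This rule is measurable. A lift
is $\alpha$-H\"older for all $\alpha<H$, so $m_n\to\infty$ by Proposition
\ref{steer}. Given $p$, and $\eps<H-1/p$, Lemma \ref{holder} thus applies with
$\rho=H-\eps$ for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
By Fubini's theorem, for almost every $W$ there is a trajectory $\widetilde W$ for
which Proposition \ref{steer} holds in Setting II for all $\lambda=1/j$,
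$j\geq1$. Let $m=\lfloor p\rfloor$ and $\eps<H-1/p$. Take $\alpha$ as in that
proposition, and increase it if necessary so that $(N+1)\alpha>1$. Let
$\bz^{(j)}$ be the image of the path of Lemma \ref{joint} under the linear map
$\tilde a\oplus a\mapsto(a+\tilde a/j)\oplus a$. It is $\alpha$-H\"older, it lies
above $(W+\widetilde W/j)\oplus W$, and its second marginal is $\bx$. Moreover
$|\bz^{(j)}-S''(\bx)|_p\leq C/j$. By Proposition \ref{steer} and Lemma
\ref{holder}, there is a subdivision $D$ such that $h_j=(W+\widetilde W/j)^D$
satisfies $|S'(h_j,\bx)-\bz^{(j)}|_p\leq1/j$. Hence $(h_j)$ is a good sequence.
\end{proof}

\section{Anticipative and Fractional Stochastic Analysis}

In the next two theorems, $H\in(0,1/2)$ and $W$ lies outside the null set of
Theorem \ref{main}. We let $\bx$ be any lift of $W$ and $(D_n)$ the corresponding
subdivisions. Neither the null set nor the subdivisions depend on $y_0$, $V_0$ or
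$V$. These may therefore be arbitrary random variables, provided that the vector
fields almost surely have the regularity required in Section \ref{ito}, for some
$p>1/H$.

\subsection{The rough path solution is a Stratonovich solution}

\begin{theorem}\label{thstrat}
For all $p>1/H$ and $\eps>0$ there is $C$ such that, for every controlled
integrand $Y$, all $n$ and all $s<t$,
\[
\Big|\int_s^tZ\,dW^{D_n}-\int_s^tZ\,d\bx\Big|\leq C\|Y\|\,2^{-n(H-1/p-\eps)}|t-s|^{1/p}.
\]
In particular the solution of (\ref{RDE}) is a Stratonovich solution of the
anticipative equation (\ref{SDE}) along $(D_n)$, and the limit in (\ref{strat})
holds in $1/p$-H\"older norm at this rate.
\end{theorem}

\begin{proof}
Let $h=W^{D_n}$, $J=J(h)$ and $m=\lfloor p\rfloor$. By (\ref{controlled}) with
$k=1$, the Riemann sums of $Y_s(\int_s^t\bx_{s,u}\,dh_u)$ converge to
$\int Z\,dh$. The difference to be estimated is thus the limit of the Riemann
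sums of $Y_s(J_{s,t})$. By (\ref{chenJ}) and (\ref{controlled}),
\begin{align*}
|Y_s(J_{s,t})-Y_s(J_{s,u})-Y_u(J_{u,t})|&=|Y_s(\bx_{s,u}J_{u,t})-Y_u(J_{u,t})|\\
&\leq C\|Y\|\,|J|_p\,|t-s|^{(m+1)/p}.
\end{align*}
Since $(m+1)/p>1$, the sewing lemma bounds the difference by
$C\|Y\|\,|J|_p|t-s|^{1/p}$, and Theorem \ref{main} applies. The last assertion
follows from (\ref{inteq}).
\end{proof}

\subsection{A Wong-Zakai theorem}

\begin{theorem}\label{WZ}
Let $y$ solve (\ref{RDE}), and let $y^n$ solve
$dy^n=V_0(y^n)\,dt+V(y^n)\,dW^{D_n}$ with the same initial point. For every
$\eps>0$, the $1/p$-H\"older norm of $y^n-y$ is $O(2^{-n(H-1/p-\eps)})$. If the
vector fields are bounded with bounded derivatives of all orders, then
$\sup_t|y^n_t-y_t|=O(2^{-n(H-\eps)})$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{main} with the local Lipschitz continuity of the It\^o map.
For the second statement take $p$ large; the subdivisions do not depend on $p$.
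\end{proof}

\begin{remark}
By Theorem \ref{good}, the deterministic results of \cite{CFV} on good sequences,
namely their stability under integration of one-forms and under the It\^o map,
apply to every lift of $W$ for every $H<1/2$.
\end{remark}

\subsection{Optimality}

The rate in Theorem \ref{main} cannot be improved, and the dependence of the
subdivisions on the trajectory cannot be removed. For dyadic subdivisions, part
(ii) below is essentially the divergence found in \cite{CQ}; see also \cite{CF}.

\begin{proposition}\label{sharp}
(i) Almost surely, for each $\eps>0$ there is $c>0$ such that, for every
subdivision $D$, the supremum norm of $W-W^D$ is at least $c|D|^{H+\eps}$ and its
$1/p$-H\"older norm is at least $c|D|^{H-1/p+\eps}$.

(ii) Let $H\leq1/4$ and $d\geq2$. If $D_n$ are deterministic subdivisions with
$|D_n|\to0$, then the sequence $U_n=\int_0^1W^1\,d(W^2)^{D_n}$ is not tight.
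\end{proposition}

\begin{proof}
(i) Apply Lemma \ref{rough}(a) to the longest interval of $D$. There $W^D$ is
affine, and $W-W^D$ vanishes at the endpoints.

(ii) We use the spectral representation
\begin{equation}\label{spectral}
\E(W^1_sW^1_t)=c_H\int_\R(e^{ias}-1)(e^{-iat}-1)|a|^{-1-2H}\,da .
\end{equation}
With $e_b(u)=e^{ibu}$ and $K_n(a,b)=\int_0^1(e_a-1)\,de_b^{D_n}$, it gives
\[
\E U_n^2=c_H^2\iint|K_n(a,b)|^2|ab|^{-1-2H}\,da\,db .
\]
As $n\to\infty$, $K_n(a,b)\to ib\int_0^1(e^{iau}-1)e^{ibu}\,du$. If $a\geq10$ and
$|a+b|\leq1$, this limit has modulus at least $|b|/2$. Fatou's lemma gives
$\liminf\E U_n^2\geq c\int_{10}^\infty a^{-4H}da=\infty$. Since $U_n$ lies in the
second Wiener chaos, $\E U_n^4\leq C(\E U_n^2)^2$. By the Paley-Zygmund
inequality, the probability that $U_n^2\geq\E U_n^2/2$ stays bounded away from
$0$.
\end{proof}

\begin{remark}
Theorem \ref{main} is false for $H=1/2$ and $d\geq2$. For admissible $D$, the
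areas of $W^D$ and $W^{\D_n}$ differ by at most a constant times the quadratic
variation of $W$ along $\D_{n+1}$, which remains bounded. A lift whose area is
L\'evy's area plus a large multiple of $t$ therefore cannot be reached.
\end{remark}

\section{Appendix}

We use hypercontractivity in the following form: on polynomials of bounded degree
in Gaussian variables, all the $L^q$ norms, $2\leq q<\infty$, are equivalent.

\subsection{Proof of Lemma \ref{gram}}

We first estimate the probability of failure for one interval. By scaling and
stationarity of the increments we may take $\delta=1$ and $I=[0,M]$.

\emph{The bound (\ref{gram1}).} The vectors $(\mu_Q,\zeta_Q,\xi_Q)$, for
$Q=[j,j+1]$, form a stationary centred Gaussian sequence in $\R^{3d}$. Each of
them has a non-degenerate law. Indeed $\mu$, $\zeta$ and $\xi$ are integrals
against three linearly independent signed measures of total mass zero. By
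(\ref{spectral}), the integral of $W^1$ against a non-zero measure of this kind
has positive variance. The components of $W$ are independent, and the
contribution of $\widetilde W$ can only increase variances.

For $q\neq0$, $\langle q,\Delta_Q\rangle$ is a non-zero polynomial in this vector.
Hence $\E\langle q,\Delta_Q\rangle^2\geq2c_0|q|^2$ for some $c_0>0$.

Each coordinate of $(\mu_Q,\zeta_Q,\xi_Q)$ is a combination of averages of
increments inside $Q$. The covariances between the $j$-th and the $j'$-th vector
are therefore $O((1+|j-j'|)^{2H-2})$, which is summable. By Wick's formula the
same bound holds for the covariances of the entries of $\Delta_Q\Delta_Q^T$. Thus
each entry of $\sum_Q\Delta_Q\Delta_Q^T$ has variance $O(M)$. By
hypercontractivity and Markov's inequality, (\ref{gram1}) fails with probability
$O(M^{-r})$ for every $r$.

\emph{The bound (\ref{gram2}).} Each entry of $A_I(\D_n)$ is a fixed linear
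combination of sums
\[
T=\sum_{j=0}^{M-1}P_jP_j',\qquad P_j=\int_0^1X_{j+u}\,\nu(du),\qquad P'_j=X'_{j+1}-X'_j .
\]
Here $X$ and $X'$ are scalar fractional Brownian motions, either equal or
independent, and $\nu$ is Lebesgue measure or the uniform measure on $\{0,1\}$. If
$X$ and $X'$ are independent, then $\E T=0$. If they are equal, then
\[
\E(X_{j+u}P'_j)=\tfrac12\big((j+1)^{2H}-j^{2H}-(1-u)^{2H}+u^{2H}\big),
\]
and the symmetry of $\nu$ gives $\E T=M^{2H}/2$. In both cases $T-\E T$ is a
double Wiener integral. As symmetrisation does not increase the norm of its
kernel,
\[
\operatorname{Var}T\leq2\sum_{j,j'}\E(P_jP_{j'})\,\E(P'_jP'_{j'})
\leq2M^{2H}\sum_{j,j'}|\E(P'_jP'_{j'})|\leq CM^{1+2H}.
\]
So $A_I(\D_n)$ has $L^2$ norm $O(M^{1/2+H})$. After rescaling, the same is true of
$A_I(\D_{n+1})$. Since $\kappa>1/2+H$, (\ref{gram2}) also fails with probability
$O(M^{-r})$ for every $r$.

At stage $n$ there are at most $2^{n+1}$ intervals to consider, and
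$M\geq2^{\eta n}$ for each of them. The Borel-Cantelli lemma, applied for rational
$\eta$, completes the proof.\qed

\subsection{Proof of Lemma \ref{rough}}

Part (a) is a variant of the H\"older roughness of Hairer and Pillai \cite{HP}. We
deduce it from Lemma \ref{gram}.

(a) In both settings $z$ is an invertible linear image of a fractional Brownian
motion in $F$, so we may assume that it is one. We may also assume that $I$ is
short. It contains a dyadic interval of length $2^{-r}\geq|I|/4$. Put
$l=\lceil\eps r\rceil$ and $n=r+l$. Then $l/n\geq\eps/(1+\eps)$ and
$\delta\geq c|I|^{1+\eps}$. Apply (\ref{gram1}) to $z$, with $\lambda=0$ and
$q=(v\otimes v,0)$. It gives a cell $Q\subset I$ with
$|\langle v,\mu_Q\rangle\langle v,\zeta_Q\rangle|\geq c\delta^{2H}$. Since
$|\mu_Q|\leq C\delta^{H-\eps}$, we get
$|\langle v,\zeta_Q\rangle|\geq c\delta^{H+\eps}$. But $\langle v,\zeta_Q\rangle$
is a second difference of $\langle v,z\rangle-f$, so its modulus is at most
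$4\sup_I|\langle v,z\rangle-f|$. As $\eps$ is arbitrary, (a) follows.

(b) Let $\bar z=L^{-1}\sum_jz_{s_j}$ and
$\Sigma=L^{-1}\sum_j(z_{s_j}-\bar z)(z_{s_j}-\bar z)^T$, the sums being over
$0\leq j<L$. Take $\eps_1>0$ so small that $\eps_2=2\eps_1/(H-\eps_1)<\eta$, and
let $v$ be a unit vector. By (a), there is $u\in[s,s+\sigma]$ with
$|\langle v,z_u-\bar z\rangle|\geq c\sigma^{H+\eps_1}$. Since $z$ is
$(H-\eps_1)$-H\"older, the same bound, with $c/2$ in place of $c$, holds at all
times within $c'\sigma^{1+\eps_2}$ of $u$. For small $\sigma$ these times include
at least $c''L\sigma^{\eps_2}$ of the $s_j$, because $L\geq\sigma^{-\eta}$. Hence
$\Sigma\geq c\,\sigma^{2H+2\eps_1+\eps_2}\,\mathrm{Id}$. The vectors
\[
\gamma_j=L^{-1}\Sigma^{-1}(z_{s_j}-\bar z)
\]
satisfy the two identities, and $|\gamma_j|\leq CL^{-1}\sigma^{-H-3\eps_1-\eps_2}$.
It remains to choose $\eps_1$ with $3\eps_1+\eps_2<\eps$.\qed

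\begin{thebibliography}{99}

\bibitem{BF} Beck, J., Fiala, T.: ``Integer-making'' theorems. Discrete Appl.
Math. 3 (1981), 1--8.

\bibitem{BGN} Bellingeri, C., Gassiat, P., Nouaille, H.: Approximate transitivity
of Young translation on rough paths. arXiv:2605.30869.

\bibitem{CF} Chevyrev, I., Ferrucci, E.: Locality of rough path lifts.
arXiv:2606.21049.

\bibitem{CFV} Coutin, L., Friz, P., Victoir, N.: Good rough path sequences and
applications to anticipating \& fractional stochastic calculus.
arXiv:math/0501197. See also Ann. Probab. 35 (2007), 1172--1193.

\bibitem{CQ} Coutin, L., Qian, Z.: Stochastic analysis, rough path analysis and
fractional Brownian motions. Probab. Theory Related Fields 122 (2002), 108--140.

\bibitem{DKP} Das, P., Kwossek, A.P., Pr\"omel, D.J.: A rough path approach to
pathwise stochastic integration \`a la F\"ollmer. arXiv:2507.17363.

\bibitem{DOS} Davis, M., Ob\l\'oj, J., Siorpaes, P.: Pathwise stochastic calculus
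with local times. Ann. Inst. H. Poincar\'e Probab. Statist. 54 (2018), 1--21.

\bibitem{Fr} Freedman, D.: Brownian Motion and Diffusion. Springer, 1983.

\bibitem{FH} Friz, P., Hairer, M.: A Course on Rough Paths, 2nd edition.
Springer, 2020.

\bibitem{FO} Friz, P., Oberhauser, H.: Rough path limits of the Wong-Zakai type
with a modified drift term. J. Funct. Anal. 256 (2009), 3236--3256.

\bibitem{FR} Friz, P., Riedel, S.: Convergence rates for the full Gaussian rough
paths. Ann. Inst. H. Poincar\'e Probab. Statist. 50 (2014), 154--194.

\bibitem{FV} Friz, P., Victoir, N.: Multidimensional Stochastic Processes as
Rough Paths. Cambridge University Press, 2010.

\bibitem{Gu} Gubinelli, M.: Ramification of rough paths. J. Differential
Equations 248 (2010), 693--721.

\bibitem{HP} Hairer, M., Pillai, N.S.: Regularity of laws and ergodicity of
hypoelliptic SDEs driven by rough paths. Ann. Probab. 41 (2013), 2544--2598.

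\bibitem{LST} Liu, Y., Selk, Z., Tindel, S.: Convergence of trapezoid rule to
rough integrals. Ann. Inst. H. Poincar\'e Probab. Statist. 59 (2023).

\bibitem{LV} Lyons, T., Victoir, N.: An extension theorem to rough paths. Ann.
Inst. H. Poincar\'e Anal. Non Lin\'eaire 24 (2007), 835--847.

\bibitem{Nu} Nualart, D.: The Malliavin Calculus and Related Topics, 2nd edition.
Springer, 2006.

\bibitem{NT} Nualart, D., Tindel, S.: A construction of the rough path above
fractional Brownian motion using Volterra's representation. Ann. Probab. 39
(2011), 1061--1096.

\bibitem{OP} Ocone, D., Pardoux, E.: A generalized It\^o-Ventzell formula.
Application to a class of anticipating stochastic differential equations. Ann.
Inst. H. Poincar\'e Probab. Statist. 25 (1989), 39--71.

\bibitem{OR} Ohashi, A., Russo, F.: Rough paths and symmetric-Stratonovich
integrals driven by singular covariance Gaussian processes. arXiv:2206.06865.

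\bibitem{Un} Unterberger, J.: A rough path over multidimensional fractional
Brownian motion with arbitrary Hurst index by Fourier normal ordering. Stochastic
Process. Appl. 120 (2010), 1444--1472.

\bibitem{Xu} Xu, X.: Stationary causal enhancements of fractional Brownian motion
at small Hurst indices. arXiv:2611.24951.

\end{thebibliography}
\end{document}
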